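\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Noise}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Convergence rates for hypoelliptic Bayesian inversion]{A short proof of the convergence rates for Bayesian inversion with hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gaussian random function $U$ on a closed manifold is observed through
\[
M_\delta=AU+\delta\Noise,
\]
where $A$ is an injective hypoelliptic pseudodifferential operator and $\Noise$ is white Gaussian noise. Kekkonen, Lassas and Siltanen proved that the conditional mean estimate converges to $U$ in Sobolev norms as $\delta\to0$, with explicit rates. Their proof uses pseudodifferential calculus with a spectral parameter. We derive the theorem from a single variance identity, which shows that each Fourier coefficient is estimated at least as well as by inverting the data directly, and at least as well as by ignoring the data. The argument gives mean square convergence under fewer conditions on the indices. When the two orders of $A$ differ it also gives faster rates.
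\end{abstract}

\maketitle

\noindent{\bf Keywords:} Bayesian inverse problem, convergence rate, white noise, hypoelliptic operator

\section{Introduction}

A measuring instrument seldom records exactly the quantity one wants to know. A camera, for instance, records a blurred image with random noise added, and the finest details cannot be recovered from this record alone. Bayesian inversion supplies the missing information through a prior distribution \cite{KS,Stuart}. It is then natural to ask how fast the estimate approaches the unknown when the noise becomes small.

We consider this question for the model
\begin{equation}\label{model}
M_\delta=AU+\delta\Noise,\qquad \delta>0,
\end{equation}
on a closed manifold $N$. The unknown $U$ is Gaussian with covariance operator $C_U$, and $\Noise$ is white noise. The operator $A$ is hypoelliptic, and its symbol may have any size between $|\xi|^{-t_0}$ and $|\xi|^{-t}$. It need not commute with $C_U$.

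Convergence rates for this model are the main result of Kekkonen, Lassas and Siltanen \cite[Theorem 1]{KLS}. They first show, in three lemmas, that $A^*A$ has a hypoelliptic inverse. The noise part of the error is then estimated by applying the calculus with a spectral parameter to $(A^*A)^{-1}C_U^{-1}+\delta^{-2}$. The bias is estimated with fractional powers of $A^*A$ and $C_U$, and the two bounds are compared case by case. We do not know of another published proof.

Most related work treats a fixed true solution. Simultaneously diagonalisable problems were studied in \cite{KVZ}. Non-commuting operators have been handled by energy estimates for the posterior precision operator \cite{ALS}, by operator monotonicity and interpolation \cite{Mathe}, by testing and Galerkin approximation \cite{GVY}, and by Wasserstein distances \cite{DFG}. These four papers assume a two-sided link condition such as $\|Av\|_{L^2}\asymp\|v\|_{H^{-\gamma}}$, as in Natterer's theory of regularisation in Hilbert scales \cite{Natterer}. The hypotheses of \cite{KLS} do not supply such a condition when $t<t_0$. For regularisation under one-sided stability estimates see \cite{WH}.

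Our proof keeps the bias and the noise together. When the error is paired with a test function, their variances add up to one scalar quantity. Two applications of the Cauchy--Schwarz inequality bound this quantity, and the theorem follows by summing over the eigenfunctions of the Laplacian. We need no inverse of $A^*A$, no calculus with a parameter, no fractional powers of $A^*A$ or $C_U$, and no interpolation or monotonicity theorem for operators.

The individual ideas are known. The variance identity says that the error of the conditional mean has the posterior covariance; see \cite{Mandelbaum,LPS} for Gaussian posteriors and \cite{AGG} for the resulting formula for the Bayes risk. The closest earlier arguments are those of Agapiou, Larsson and Stuart \cite{ALS}, who test the equation for the precision operator against its own solution, and of Math\'e \cite{Mathe}, who bounds the trace of the posterior covariance by comparing quadratic forms. The compactness argument in Lemma \ref{lem:stability} is the standard one often called Peetre's lemma, and \cite{KLS} applies it to $A^*A$. Our contribution is to show that these ideas, used on one coefficient at a time, give the whole theorem.

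Section \ref{sec:results} states the results and Section \ref{sec:random} fixes the probabilistic conventions. The proof is in Section \ref{sec:proof}. Section \ref{sec:posterior} contains consequences that are not needed for the proof.

\subsection*{Notations}
As in \cite{KLS}, functions are real valued. The letter $C$ denotes constants that depend neither on $\delta$ nor on the test functions.

\medskip
\begin{tabular}{ll}
$H^q$ & The $L^2$-based Sobolev space on $N$ of order $q\in\R$.\\
$\ip{\cdot}{\cdot}$ & The dual pairing that extends the $L^2$ inner product.\\
$\Psi^m$ & Pseudodifferential operators on $N$ with symbols in $S^m_{1,0}$.\\
$H\Psi^{-t,-t_0}$ & Hypoelliptic operators, see Definition \ref{def:hypo}.
\end{tabular}

\section{Convergence results}\label{sec:results}

Throughout the paper $N$ is a closed Riemannian manifold of dimension $d$, and
\[
r\ge0,\qquad s>d/2,\qquad \tau=r-s,\qquad 0<t\le t_0 .
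\]
We make the following assumptions on the model \eqref{model}, all of which are made in \cite{KLS}.
\begin{itemize}
\item The unknown $U$ is a centred Gaussian random variable in $H^\tau$. Its covariance operator $C_U\in\Psi^{-2r}$ is elliptic, self-adjoint and injective.
\item The white Gaussian noise $\Noise$, with values in $H^{-s}$, is independent of $U$.
\item The operator $A\in H\Psi^{-t,-t_0}$ is injective on $L^2$.
\end{itemize}
The estimate studied in \cite{KLS} is
\begin{equation}\label{estimate}
U_\delta=Z_\delta^{-1}A^*M_\delta,\qquad Z_\delta=A^*A+\delta^2C_U^{-1}.
\end{equation}
We check in Section \ref{sec:proof} that the inverses exist, and in Section \ref{sec:posterior} that $U_\delta$ is the conditional mean of $U$ given $M_\delta$. All expectations are over both $U$ and $\Noise$.

\subsection{Main result}

\begin{theorem}[Kekkonen, Lassas and Siltanen]\label{thm:main}
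Suppose that $t>\max\{0,s-\tau\}$ and $t\le t_0<2t+r$, and let $\zeta<\tau-3(t_0-t)$. Then $\E\|U_\delta-U\|_{H^\zeta}\to0$ as $\delta\to0$. More precisely, the following hold for all $\delta>0$.
\begin{itemize}
\item[(i)] For $\zeta\le t-s-2t_0$,
\[
\E\|U_\delta-U\|_{H^\zeta}\le C\delta^{\frac{2t-t_0+r}{t_0+r}}.
\]
\item[(ii)] For $t-s-2t_0\le\zeta<\tau-3(t_0-t)$,
\[
\E\|U_\delta-U\|_{H^\zeta}\le C\delta^{\frac{\tau-3(t_0-t)-\zeta}{t_0+r}}.
\]
\end{itemize}
\end{theorem}

Both cases are instances of one inequality, which needs neither $t>s-\tau$ nor $t_0<2t+r$.

\begin{theorem}\label{thm:square}
Let $0\le\theta\le1$ and $\zeta\le\tau-\theta(t_0+r)$. Then for all $\delta>0$
\[
\E\|U_\delta-U\|_{H^\zeta}^2\le C\delta^{2\theta}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:square} gives convergence for every $\zeta<\tau$, with
\begin{equation}\label{exponent}
\theta=\min\Big\{1,\frac{\tau-\zeta}{t_0+r}\Big\}.
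\end{equation}
For $t=t_0$ this is the exponent of Theorem \ref{thm:main}. For $t<t_0$ it is strictly larger, and the loss of $3(t_0-t)$ derivatives disappears.
\end{remark}

\section{Generalised random variables}\label{sec:random}

The realisations of $U$ and $\Noise$ are distributions, and we use them only through their pairings with smooth functions. These pairings are centred Gaussian variables. By the definition of the covariance operators,
\begin{equation}\label{cov}
\E\big(\ip{U}{\phi}\ip{U}{\psi}\big)=\ip{C_U\phi}{\psi},\qquad
\E\big(\ip{\Noise}{\phi}\ip{\Noise}{\psi}\big)=\ip{\phi}{\psi}
\end{equation}
for $\phi,\psi\in C^\infty$. In particular the form $\ip{C_U\phi}{\psi}$ is symmetric and non-negative, so it satisfies the Cauchy--Schwarz inequality.

Let $e_1,e_2,\ldots\in C^\infty$ be an orthonormal basis of $L^2$ with $(I-\Delta)e_j=\lambda_j^2e_j$ and $1=\lambda_1\le\lambda_2\le\cdots$. For any distribution $u$ we have
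\begin{equation}\label{norm}
\|u\|_{H^q}^2=\sum_{j}\lambda_j^{2q}\ip{u}{e_j}^2,
\end{equation}
and the sum is finite exactly when $u\in H^q$. Weyl's law states that $\lambda_j\asymp j^{1/d}$. Since $s>d/2$, it gives
\begin{equation}\label{sum}
\sum_j\lambda_j^{-2s}<\infty .
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

We begin by recalling the class of forward operators.

\begin{definition}\label{def:hypo}
An operator $A\in\Psi^{-t}$ belongs to $H\Psi^{-t,-t_0}$ if its local symbols satisfy, for $x$ in any compact set and $|\xi|$ large,
\[
|a(x,\xi)|\ge c(1+|\xi|)^{-t_0},\qquad
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le C_{\alpha\beta}|a(x,\xi)|(1+|\xi|)^{-|\alpha|}
\]
with some $c>0$ and for all multi-indices $\alpha,\beta$.
\end{definition}

Operators in $\Psi^m$ are bounded from $H^{q+m}$ to $H^q$ for all $q$, their adjoints are in $\Psi^m$, and orders add under composition. Beyond these rules we use two textbook facts. Both are also used in \cite{KLS}, and neither involves a parameter.
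\begin{itemize}
\item[(a)] For $A\in H\Psi^{-t,-t_0}$ there is $B\in\Psi^{t_0}$ such that $K=I-BA$ has a smooth kernel \cite[Theorem 5.1]{Shubin}. Thus $K$ maps distributions to $C^\infty$ and is compact on every $H^q$.
\item[(b)] A self-adjoint elliptic operator in $\Psi^m$ that is injective on $C^\infty$ has a self-adjoint elliptic inverse in $\Psi^{-m}$. Indeed, it is Fredholm of index zero, and its inverse differs from a parametrix by an operator with smooth kernel; see \cite[\S8]{Shubin}.
\end{itemize}

Fact (b) is needed only to give meaning to \eqref{estimate}. It shows that $C_U^{-1}$ is elliptic of order $2r$. So is $Z_\delta$, because $A^*A$ has the lower order $-2t$. Also $Z_\delta$ is self-adjoint, and it is injective on $C^\infty$ since $\ip{Z_\delta v}{v}\ge\|Av\|_{L^2}^2$. Hence $Z_\delta^{-1}\in\Psi^{-2r}$ exists for each fixed $\delta>0$.

The proof has three steps. We bound $A$ from below, estimate the error against one test function, and sum over the basis $e_j$.

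\begin{lemma}\label{lem:stability}
For all $v\in C^\infty$ we have $\|v\|_{H^{-t_0}}\le C\|Av\|_{L^2}$.
\end{lemma}

\begin{proof}
Otherwise there are $v_n\in C^\infty$ with $\|v_n\|_{H^{-t_0}}=1$ and $\|Av_n\|_{L^2}\to0$. By (a) we have $v_n=BAv_n+Kv_n$, where $BAv_n\to0$ in $H^{-t_0}$ and $K$ is compact. So a subsequence of $v_n$ converges in $H^{-t_0}$ to some $v$ of norm one. The limit satisfies $Av=0$ and $v=Kv\in C^\infty$. This contradicts the injectivity of $A$ on $L^2$.
\end{proof}

\begin{lemma}\label{lem:variance}
For all $\phi\in C^\infty$ and $\delta>0$,
\[
\E\ip{U_\delta-U}{\phi}^2\le C\min\big\{\delta^2\|\phi\|_{H^{t_0}}^2,\ \|\phi\|_{H^{-r}}^2\big\}.
\]
\end{lemma}

\begin{proof}
Denote the left hand side by $\sigma^2$, with $\sigma\ge0$. Put $v=\delta^2Z_\delta^{-1}\phi$ and $w=C_U^{-1}v$. These functions are smooth, and
\begin{equation}\label{split}
\phi=\delta^{-2}A^*Av+w .
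\end{equation}
By \eqref{estimate} we have $\ip{U_\delta}{\phi}=\delta^{-2}\ip{AU+\delta\Noise}{Av}$. Subtracting $\ip{U}{\phi}$ and using \eqref{split} we get
\begin{equation}\label{error}
\ip{U_\delta-U}{\phi}=\delta^{-1}\ip{\Noise}{Av}-\ip{U}{w}.
\end{equation}
The two terms are independent and centred. Hence \eqref{cov}, followed by \eqref{split} and $C_Uw=v$, gives the identity
\begin{equation}\label{identity}
\sigma^2=\delta^{-2}\|Av\|_{L^2}^2+\ip{C_Uw}{w}=\ip{v}{\phi}.
\end{equation}
Both terms in the middle are non-negative, so $\|Av\|_{L^2}\le\delta\sigma$ and $\ip{C_Uw}{w}\le\sigma^2$. We now estimate $\ip{v}{\phi}$ in two ways, first by Lemma \ref{lem:stability} and then by the Cauchy--Schwarz inequality for $C_U$:
\begin{align*}
\sigma^2&=\ip{v}{\phi}\le\|v\|_{H^{-t_0}}\|\phi\|_{H^{t_0}}\le C\delta\sigma\|\phi\|_{H^{t_0}},\\
\sigma^2&=\ip{C_Uw}{\phi}\le\sigma\ip{C_U\phi}{\phi}^{1/2}\le C\sigma\|\phi\|_{H^{-r}}.
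\end{align*}
The last step uses the boundedness of $C_U:H^{-r}\to H^r$. Since $\sigma$ is finite by \eqref{identity}, we may cancel it unless it is zero, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Take $\phi=e_j$ in Lemma \ref{lem:variance}. Since $\min\{a,b\}\le a^\theta b^{1-\theta}$ for $a,b>0$,
\[
\E\ip{U_\delta-U}{e_j}^2\le C\min\big\{\delta^2\lambda_j^{2t_0},\lambda_j^{-2r}\big\}
\le C\delta^{2\theta}\lambda_j^{2\theta(t_0+r)-2r}.
\]
The assumption on $\zeta$ says that $\zeta+\theta(t_0+r)-r\le-s$. Thus \eqref{norm} and monotone convergence give
\[
\E\|U_\delta-U\|_{H^\zeta}^2=\sum_j\lambda_j^{2\zeta}\,\E\ip{U_\delta-U}{e_j}^2
\le C\delta^{2\theta}\sum_j\lambda_j^{-2s},
\]
and the last sum is finite by \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
\zeta_*=\max\{\zeta,\,t-s-2t_0\},\qquad
\theta=\frac{\tau-3(t_0-t)-\zeta_*}{t_0+r}.
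\]
In both cases (i) and (ii) this $\theta$ is the stated exponent. The hypotheses give
\[
0<\theta\le\frac{2t-t_0+r}{t_0+r}\le1,\qquad
\tau-\theta(t_0+r)=\zeta_*+3(t_0-t)\ge\zeta .
\]
So Theorem \ref{thm:square} applies, and
\[
\E\|U_\delta-U\|_{H^\zeta}\le\big(\E\|U_\delta-U\|_{H^\zeta}^2\big)^{1/2}\le C\delta^\theta. \qedhere
\]
\end{proof}

\section{Posterior distribution and credible sets}\label{sec:posterior}

\subsection{Contraction of the posterior}
Formula \eqref{error} also identifies the posterior distribution. For $\psi\in C^\infty$ we have $\ip{M_\delta}{\psi}=\ip{U}{A^*\psi}+\delta\ip{\Noise}{\psi}$, and therefore
\[
\E\big(\ip{U_\delta-U}{\phi}\ip{M_\delta}{\psi}\big)=\ip{Av}{\psi}-\ip{C_Uw}{A^*\psi}=0 .
\]
All these pairings are jointly Gaussian, so $U-U_\delta$ is independent of $M_\delta$. As $U_\delta$ is a function of $M_\delta$, the posterior is Gaussian with mean $U_\delta$. By \eqref{identity} its covariance is $\delta^2Z_\delta^{-1}$.

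Let $\theta$ and $\zeta$ be as in Theorem \ref{thm:square}. By independence and Markov's inequality, for every $R>0$ we have almost surely
\[
\mathbb{P}\big(\|U-U_\delta\|_{H^\zeta}<R\ \big|\ M_\delta\big)\ge1-CR^{-2}\delta^{2\theta}.
\]
If $\zeta<\tau+t-t_0$ we may take $\theta=\min\{t+r,\,\tau+t-t_0-\zeta\}/(t_0+r)$. This recovers the bound for credible sets in \cite[Theorem 4]{KLS}, without the assumption made there that $A^*$ is invertible.

\subsection{Discussion}
The following example shows that the exponent \eqref{exponent} is essentially the best one valid for the whole class $H\Psi^{-t,-t_0}$.

\begin{example}
Let $C_U=(I-\Delta)^{-r}$ and $A=(I-\Delta)^{-t_0/2}$, which is in $H\Psi^{-t,-t_0}$ for every $t\le t_0$. Take $\zeta<\tau$ and $\delta\le1$. By \eqref{identity},
\[
\E\|U_\delta-U\|_{H^\zeta}^2=\sum_j\frac{\lambda_j^{2\zeta}}{\delta^{-2}\lambda_j^{-2t_0}+\lambda_j^{2r}} .
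\]
The first term is at least $\delta^2/2$. Each term with $\lambda_j\ge\delta^{-1/(t_0+r)}$ is at least $\lambda_j^{2\zeta-2r}/2$, and by Weyl's law these terms add up to at least $c\,\delta^{2(r-d/2-\zeta)/(t_0+r)}$ with $c>0$. So the only possible improvement of \eqref{exponent} is to replace $s$ by $d/2$ in $\tau=r-s$, and $s$ may already be chosen arbitrarily close to $d/2$.
\end{example}

The bound of Lemma \ref{lem:variance} uses only two quantitative inputs: the constant in Lemma \ref{lem:stability} and the norm of $C_U:H^{-r}\to H^r$. This explains why the order $t$ does not appear in \eqref{exponent}. The averaging over the prior in Theorem \ref{thm:main} is what makes the identity \eqref{identity} exact. Bounds for a fixed unknown, such as the frequentist Theorems 2 and 3 of \cite{KLS}, need a separate estimate of the bias and are not considered here.

\end{document}
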